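# The global Gan–Gross–Prasad conjecture for Fourier–Jacobi periods on unitary groups: a proof without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boisseau, Lu and Xue established the global Gan–Gross–Prasad conjecture for Fourier–Jacobi periods on unitary groups in three papers, by regularizing and comparing Liu's relative trace formulae. We give a short proof of their theorem, in every corank and for every discrete Hermitian Arthur parameter. It uses only convergent trace formulae and regular semisimple orbits, and it needs no local character identity for Fourier–Jacobi models.

## 1. Introduction

The conjectures of Gan, Gross and Prasad [GGP] tie the non-vanishing of periods on classical groups to that of central $L$-values. On $\mathrm U(n)\times\mathrm U(m)$ the period is of Bessel type when $n-m$ is odd, and of Fourier–Jacobi type otherwise. The Bessel case was resolved through the Jacquet–Rallis trace formula, see [JR, Yun, Zh1, Xue2, CZ, BPLZZ, BPCZ, BPC].

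For Fourier–Jacobi periods, Liu [Liu] introduced an analogous pair of trace formulae, and Xue [Xue1] used them to treat $n=m$ under local hypotheses. The general case is due to Boisseau, Lu and Xue. They truncate both formulae by means of Jacobi groups [BLX1], match the singular terms and prove a local character identity [BLX2], and compute the regularized spectral terms [BLX3]. We show that the conjecture can be proved without these steps.

### 1.1. The GGP conjecture for Fourier–Jacobi periods

Let $E/F$ be a quadratic extension of number fields, $\mathbb A$ the adeles of $F$, and $\eta$ the associated quadratic character. Fix a non-trivial character $\psi$ of $F\backslash\mathbb A$ and a character $\mu$ of $E^\times\backslash\mathbb A_E^\times$ extending $\eta$.

Let $n=m+2r\geq1$. Consider non-degenerate skew-Hermitian spaces $W\subset V$ of dimensions $m$ and $n$, with $W^\perp=X\oplus X^*$ split. Let $U_r$ be the unipotent radical of the stabilizer of a full flag in $X$, and put $\mathcal H_W=U_r\rtimes\mathrm U(W)$. Let $\nu$ be the Heisenberg–Weil representation of $\mathcal H_W(\mathbb A)$ attached to $(\psi,\mu)$, with theta series $\theta_W$ (see §8). For cusp forms $\varphi$ on $\mathrm U(V)$ and $\varphi'$ on $\mathrm U(W)$, put
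$$\mathcal P(\varphi,\varphi',\phi)=\int_{[\mathcal H_W]}\varphi(h)\varphi'(h)\theta_W(h,\phi)\,dh,\qquad\phi\in\nu .$$

Write $G_j=\mathrm{Res}_{E/F}\mathrm{GL}_j$. A *discrete Hermitian Arthur parameter* of $G_j$ is a representation induced from distinct conjugate self-dual cuspidal representations whose Asai $L$-functions of sign $(-1)^{j+1}$ have a pole at $1$. It is the *weak base change* of a cuspidal representation of a unitary group if it is its local base change at almost all split places.

**Theorem 1.1** ([BLX3, Theorem 1.1]). *Let $\Pi$ and $\Sigma$ be discrete Hermitian Arthur parameters of $G_n$ and $G_m$. The following are equivalent.*

1. *The complete $L$-function satisfies $L(\frac12,\Pi\times\Sigma\otimes\mu)\neq0$.*
2. *There are $W\subset V$ as above and cuspidal representations $\pi$ of $\mathrm U(V)$ and $\sigma$ of $\mathrm U(W)$, with weak base changes $\Pi$ and $\Sigma$, such that $\mathcal P$ is non-zero on $\pi\otimes\sigma\otimes\nu$.*

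Our pair $(\psi,\mu)$ is written $(\psi^{-1},\mu^{-1})$ in [BLX3]. That paper also proves an Ichino–Ikeda refinement and a local non-vanishing theorem, which we do not reprove.

### 1.2. Strategy

We keep Liu's trace formulae and make four changes.

**Regular support.** If the test functions have regular support, the geometric sides converge and have no singular terms. Earlier uses of this device assumed a supercuspidal or tempered component [Zh1, Xue1, CZ]. We show that two unramified split places suffice (Lemma 7.1). The proof uses regular Iwahori double cosets, as in [Fli], and a scaling argument in the spirit of [AGRS].

**One Hecke operator.** An explicit Hecke operator makes the Rankin–Selberg period of Eisenstein series converge, and only multiplies its value by a non-zero number (Proposition 3.3). Removing constant terms by such operators is an idea found in [KR, LV].

**Multipliers.** Spectral isolation requires Archimedean multipliers to preserve matching. On a level set of the norm of the vector variable, Liu's orbital integrals are those of Jacquet–Rallis for $\mathrm U(n-1)\times\mathrm U(n)$, a relation used in [Liu, Zh2, BP2]. This handles one of the two factors. A rank-one computation shows that the factors can be exchanged (Lemma 5.2).

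**Positive corank.** As in [BPC, BLX3], we reach positive corank by unfolding an Eisenstein series. Since only non-vanishing is at stake, no unramified computation is needed.

### 1.3. Main inputs

We use no result of [BLX1, BLX2, BLX3]. Apart from the classical theory of Weil representations, Eisenstein series and Rankin–Selberg integrals, we quote the following from the Bessel case:

- transfer and the fundamental lemma for Lie algebras (§5.2);
- the multipliers of [BPLZZ] (Theorems 2.1 and 5.3);
- the expansion of the Flicker–Rallis period (Theorem 3.1).

These results are deep, but none of them concerns Fourier–Jacobi periods, and the original proof draws on the same papers.

### 1.4. Organization of the paper

Section 2 fixes notation. Part I compares the two trace formulae and ends with Theorem 6.2. Part II determines when each side is non-zero and deduces Theorem 1.1.

## 2. Preliminaries

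### 2.1. Notation

Put $G=G_n$ and $G'=\mathrm{GL}_{n,F}$. For a matrix $g$, the symbols $\mu(g)$, $\eta(g)$ and $|g|$ mean $\mu(\det g)$, $\eta(\det g)$ and $|\det g|_E$. Column vectors form $F^n$ and row vectors form $F_n$. In $G_j$ we have the upper unipotent group $N_j$ and the mirabolic group $P_j$, which fixes $e_j=(0,\dots,0,1)$.

Fix $\delta\in E^\times$ with $\bar\delta=-\delta$. Skew-Hermitian forms $q$ are linear in the first variable, and $(v,v')=\delta^{-1}q(v,v')$ is the associated Hermitian form.

Schwartz spaces, and norms $\|\cdot\|$ on automorphic quotients, are as in [BPCZ, §2]. Implied constants are continuous seminorms of the Schwartz functions and automorphic forms involved. We write $f\cdot\varphi$ for right convolution, $K_f$ for its kernel, and $K_{f,\chi}$ for the part belonging to a cuspidal datum $\chi$. By [BPCZ, Lemma 2.10.1.1] there is $d_0$ such that, for all $d$,
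$$\sum_\chi|K_{f,\chi}(x,y)|\ll\|x\|^{d+d_0}\|y\|^{-d},\tag{2.1}$$
and likewise with $x$ and $y$ exchanged.

Haar measures on reductive groups are products of local measures, which give volume $1$ to the integral points at unramified places. At a split place, $\mathrm U(V)$, $G'$ and both factors of $G$ carry the same measure.

### 2.2. Weil representations

Let $\rho$ be the Heisenberg representation of $V$, so that $\rho(v)\rho(v')=\psi(\frac12\operatorname{Tr}q(v,v'))\rho(v+v')$. Let $\omega$ be the Weil representation of $\mathrm U(V)$ attached to $(\psi,\mu)$, and $\theta$ its theta series. The partial Fourier transform
$$(\phi_1\otimes\bar\phi_2)^\ddagger(v)=\langle\rho(v)\phi_1,\phi_2\rangle$$
identifies $\omega\widehat\otimes\bar\omega$ with $\mathcal S(V)$. For $A\in\omega\widehat\otimes\bar\omega$, we write $\omega(g)A$ for the action on the first factor, and $\operatorname{tr}A=A^\ddagger(0)$.

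For a Schwartz function $\Phi$ on row vectors over $E$, put
$$R(g)\Phi(y)=\mu(g)|g|^{1/2}\Phi(yg),\qquad\Phi^\dagger(u,u^*)=\int\Phi(y+\delta u^*)\,\psi(-\tfrac12yu)\,dy,$$
where in the second formula $y,u^*$ are rows and $u$ is a column over $F$. For $g\in G'$ we have $(R(g)\Phi)^\dagger(u,u^*)=\eta(g)\Phi^\dagger(g^{-1}u,u^*g)$.

Globally, let $\Theta(g,\Phi)=\sum_{y\in E_n}R(g)\Phi(y)$. For $g$ in $G'(\mathbb A)$ and $\mathrm U(V)(\mathbb A)$ respectively, Poisson summation gives
$$\Theta(g,\Phi)=\eta(g)\sum_{u,u^*}\Phi^\dagger(g^{-1}u,u^*g),\qquad\theta(g,\phi_1)\overline{\theta(g,\phi_2)}=\sum_{v}(\phi_1\otimes\bar\phi_2)^\ddagger(g^{-1}v).\tag{2.2}$$

Locally, if $g-1$ is invertible, we have the character formula
$$\operatorname{tr}(\omega(g)A)=\gamma\,\mu(g-1)|g-1|^{1/2}\int_V\psi\bigl(-\tfrac12\operatorname{Tr}q(gv,v)\bigr)A^\ddagger((g-1)v)\,dv,\tag{2.3}$$
with a constant $\gamma\neq0$. Indeed, the operator $\int\rho(gv)\rho(v)^{-1}dv$ intertwines $\rho$ with $\rho\circ g$, so it is proportional to $\omega(g)$. The scalar comes from the formulae of [Kud] on the big cell of the doubled group. We need (2.3) only on a maximal torus at an Archimedean place. There it reduces to Mehler's formula for $\mathrm U(1)$ and to the linear action of $\mathrm{GL}_1$.

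Let $k$ be the completion of $F$ at a place which splits as $w\bar w$. Then $V=k^n\oplus k_n$, with $(v,v)=u^*u$ for $v=(u,u^*)$. We may realize $\omega$ on $\mathcal S(k_n)$ by
$$\omega(g)\phi(y)=\mu_w(g)|g|_w^{1/2}\phi(yg),\qquad\rho(u,u^*)\phi(y)=\psi\bigl(-\tfrac12(y+\delta_wu^*)u\bigr)\phi(y+2\delta_wu^*).$$
In this model
$$R=\omega\boxtimes\bar\omega\qquad\text{and}\qquad\dagger=\ddagger.\tag{2.4}$$

### 2.3. Parameters

If $r>0$, choose a cuspidal representation $\tau$ of $G_r$, with central character trivial on $\mathbb R_{>0}$, which differs from its conjugate dual $\tau^*$. To obtain one, twist any cuspidal representation by a character which is very ramified at $w$ and unramified at $\bar w$, for some split place $w\bar w$. Put
$$\Sigma_s=\tau|\cdot|^s\times\Sigma\times\tau^*|\cdot|^{-s},\qquad s\in i\mathbb R .$$
If $r=0$, then $s$ takes only the value $0$, the measure $ds$ is a point mass, and $\Sigma_0=\Sigma$. The representations $\Pi$ and $\Sigma_s$ are irreducible, unitary and generic. We realize them by Eisenstein series, and call their cuspidal data $\chi_1$ and $\chi_2$.

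Let $\mathtt S$ be a finite set of places, to be chosen in §9. It contains the Archimedean places, the places of small residue characteristic, and the places where one of $E,\delta,\psi,\mu,\Pi,\Sigma,\tau$ is ramified. Globally, $V$ runs over the finitely many $n$-dimensional spaces that have a self-dual lattice outside $\mathtt S$.

We define two subspaces of $L^2([\mathrm U(V)])$.

- $L^2_1(V)$ is the sum of the cuspidal representations whose base change is $\Pi$ at every split place outside $\mathtt S$.
- $L^2_2(V)$ is the sum of the components with cuspidal datum $(G_r\times\mathrm U(W),\tau\boxtimes\sigma)$, where $\sigma$ has base change $\Sigma$ at every split place outside $\mathtt S$. It is zero if the Witt index of $V$ is less than $r$.

Since $\tau\not\simeq\tau^*$, these data have no residual spectrum [MW]. Hence
$$L^2_2(V)=\int^{\oplus}\bigoplus_\sigma\operatorname{Ind}(\tau|\cdot|^s\boxtimes\sigma)\,ds.\tag{2.5}$$

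### 2.4. Multipliers

The Archimedean multipliers of [BPLZZ] are continuous operators on $\mathcal S(G(F_\infty))$ that commute with translations. Each acts on an irreducible representation through an entire function of the infinitesimal character.

A *multiplier* $\mathsf m$ will be a finite sum of products of such an operator with a spherical Hecke operator at split places outside $\mathtt S$. Restriction along base change gives a multiplier $\mathsf m^V$ of $\mathrm U(V)$. For a Hecke operator at a split place, $\mathsf h^V(x)=\int\mathsf h(xg,g)\,dg$.

**Theorem 2.1** ([BPLZZ, Theorems 3.19 and 4.14, Lemma 4.12], [BPC, §7.1.7]). *For every multiplier $\mathsf m$, the multiplier $\mathsf m^V$ acts on $L_1^2(V)$ by $\mathsf m(\Pi)$, and on the fibre of (2.5) at $s$ by $\mathsf m(\Sigma_s)$.*

*Given levels at the finite places of $\mathtt S$, there are multipliers $\mathsf m_1,\mathsf m_2$ such that $\mathsf m_1(\Pi)=1$, the function $\mathsf m_2(\Sigma_s)$ is not identically zero, and for $i=1,2$ and all $f$ of these levels:*

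1. *$\mathsf m_i*f$ maps $L^2(G(F)\mathbb A^\times\backslash G(\mathbb A))$ into its $\chi_i$-component;*
2. *$\mathsf m_i^V*f$ maps $L^2([\mathrm U(V)])$ into $L^2_i(V)$, for every $V$.*

The cited theorems of [BPLZZ] apply to one group at a time. The first retains the cuspidal data with prescribed Hecke eigenvalues. The second provides weak base change, which together with [Ram] identifies these data for $\Pi$, and for $\Sigma_s$ with $s$ in general position.

### 2.5. Test functions

Test functions, local or global, are elements
$$f\in\mathcal S(G\times G\times E_n),\qquad f_V\in\mathcal S(\mathrm U(V)\times\mathrm U(V))\,\widehat\otimes\,\omega\,\widehat\otimes\,\bar\omega .$$
We write formulae for $f=f_1\otimes f_2\otimes\Phi$ and $f_V=f_1\otimes f_2\otimes A$, with $A=\phi_1\otimes\bar\phi_2$. They extend by linearity and continuity. The Archimedean places are treated as a single place $\infty$.

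Unless a multiplier has been applied, a global test function is the unit outside $\mathtt S$. A pair of multipliers acts on $f_1$ and $f_2$, through base change on the unitary side.

# Part I. Comparison of spectral expansions

## 3. The spectral expansion on general linear groups

Put
$$\vartheta_{f_1}(h)=\int_{[G']}K_{f_1}(h,g)\eta(g)^{n-1}dg,\qquad k_f(g)=\int_{[G]}\vartheta_{f_1}(h)\Theta(h,\Phi)K_{f_2}(h,g)\,dh .$$
Both integrals converge by (2.1). When $k_f$ is integrable on $[G']$, Liu's distribution is
$$I(f)=\int_{[G']}k_f(g)\eta(g)^{n-1}dg .$$

### 3.1. The Flicker–Rallis period

Define $\vartheta_{f,\chi}$ by using $K_{f,\chi}$ in place of $K_f$.

**Theorem 3.1** ([BPC, Corollary 6.2.7.1]). *There are non-zero continuous $(G'(\mathbb A),\eta^{n-1})$-equivariant linear forms $\beta$ on $\Pi$ and $\beta_s$ on $\Sigma_s$ with the following property. For $f\in\mathcal S(G(\mathbb A))$, summing over orthonormal bases, put*
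$$\mathcal E(f)=\sum_{\varphi}\overline{\beta(\varphi)}\,f\cdot\varphi\in\Pi,\qquad\mathcal E_s(f)=\sum_\varphi\overline{\beta_s(\varphi)}\,f\cdot\varphi\in\Sigma_s .$$
*Then $\vartheta_{f,\chi_1}=\mathcal E(f)$ and $\vartheta_{f,\chi_2}=\int\mathcal E_s(f)\,ds$. Moreover, $\mathcal E_s(f)(h)$ is continuous in $s$, and is $\ll\|h\|^d(1+|s|)^{-2}$ for some $d$.*

This is the cited corollary applied to the Schwartz function $K_{f,\chi}(h,\cdot)$. The bound follows from its continuity assertion and (2.1).

### 3.2. Rankin–Selberg integrals

We record a standard estimate.

**Lemma 3.2.** *Let $\mathcal W$ be a Whittaker coefficient of an automorphic form on $G_j$, and let $\Phi$ be a Schwartz function. For every $d$ and all large $c$,*
$$\int_{N_j(F)\backslash G_j(\mathbb A)}|\mathcal W(g)\Phi(e_jg)|\,\|g\|^d\,|g|^c\,dg<\infty .$$
*The same holds without $\Phi$ if $\mathcal W$ is restricted from a larger general linear group. The bounds are continuous in the data.*

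*Proof.* Use the Iwasawa decomposition, with torus coordinates $a_i=t_i/t_{i+1}$ for $i<j$ and $a_j=t_j$. By [BPCZ, Lemma 2.6.1.1], there is $d'$ such that for every $B$ the integrand, including the modulus character, is
$$\ll\prod_i\max(|a_i|,|a_i|^{-1})^{d'}\,|a_i|^{ic}\,\|a_i\|_{\mathbb A_E}^{-B}.$$
The integral $\int_{\mathbb A_E^\times}|a|^{c'}\|a\|_{\mathbb A_E}^{-B}d^\times a$ converges when $c'>1$ and $B$ is large. ∎

Let $\mathcal E\in\Pi$ and $\mathcal E'\in\Sigma_s$. Let $\mathcal W$ and $\mathcal W'$ be their Whittaker coefficients for $\psi(\operatorname{Tr}\delta\,\cdot)$ and its inverse. Put
$$Z(z,\mathcal E,\mathcal E',\Phi)=\int_{N_n(\mathbb A)\backslash G(\mathbb A)}\mathcal W(g)\mathcal W'(g)\Phi(e_ng)\mu(g)|g|^z\,dg .$$
By [JPSS, Jac], this is $L(z,\Pi\times\Sigma_s\otimes\mu)$ times a product of entire local factors, and these factors can be made non-zero at any given point. The $L$-function is holomorphic at $\frac12$. Define the relative character
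$$I_s(f)=Z(\tfrac12,\mathcal E(f_1),\mathcal E_s(f_2),\Phi).$$

### 3.3. Removing the degenerate terms

Fix a place $w$ of $E$ above a split place outside $\mathtt S$, with residue cardinality $q_w$. Let $\alpha_1,\dots,\alpha_n$ be the Satake parameters of $(\Pi\otimes\mu)_w$. Let $T$ be the spherical Hecke operator on $\mathrm{GL}_n(E_w)$ with Satake transform $Q(z_1)\cdots Q(z_n)$, where
$$Q(z)=\prod_{|\alpha_i|\le1}(z-\alpha_iq_w^{-1/2})\prod_{|\alpha_i|\ge1}(z-\alpha_iq_w^{1/2}).$$
Put $T^\vee(g)=T(g^{-1})$.

The Satake parameters of a unitary generic representation satisfy $q_w^{-1/2}<|z|<q_w^{1/2}$ by [JS], and $Q$ has no root in this annulus. So $T^\vee(\Sigma_s)$ never vanishes. Being periodic in $s$, it is bounded away from $0$.

**Proposition 3.3.** *Let $\mathcal E\in\Pi$, $\mathcal E'\in\Sigma_s$ and $\Phi$ be unramified at $w$. Put $\Xi=T\cdot(\mathcal E\,\Theta(\cdot,\Phi))$. Then $\int_{[G]}|\Xi(g)|\,\|g\|^d\,dg\ll1$ for every $d$, and*
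$$\int_{[G]}\Xi(g)\mathcal E'(g)\,dg=T^\vee(\Sigma_s)\,Z(\tfrac12,\mathcal E,\mathcal E',\Phi).$$

*Proof.* For $0\le j<n$, take the constant term of $\mathcal E$ along the parabolic subgroup of type $(j,n-j)$, and then the Whittaker coefficient on $G_{n-j}$. Call the result $\mathcal E^{(j)}$. Put
$$\Xi_j(g)=\mathcal E^{(j)}(g)\,R(g)\Phi(e_n)\quad(j<n),\qquad\Xi_n(g)=\mathcal E(g)\,R(g)\Phi(0).$$
Fourier expansion along the columns of $N_n$, from right to left, gives
$$\mathcal E(g)\Theta(g,\Phi)=\sum_{j=0}^n\ \sum_{\gamma\in(G_jN_n)(F)\backslash G(F)}\Xi_j(\gamma g),$$
where the sums converge as iterated series. Since $T$ acts by a finite sum of translations, it can be applied termwise.

We claim that $T\cdot\Xi_j=0$ for $j\geq1$. The function $\Xi_j$ is left invariant under the unipotent radical of type $(j,n-j)$. So $T$ acts on it through its constant term, whose $G_j$-component has Satake transform $Q(z_1)\cdots Q(z_j)$.

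Normalized by the modulus character, $\Xi_j$ is, as a function on $G_j$, a sum of forms in representations $\Pi'\otimes\mu|\cdot|^{1/2}$. Here $\Pi'$ is induced from some of the cuspidal factors of $\Pi$. The Satake parameters of such a representation are $j$ of the numbers $\alpha_iq_w^{-1/2}$. The central character of $\Pi'$ is unitary, so one of these has $|\alpha_i|\le1$ and is a root of $Q$. This proves the claim.

Therefore
$$\Xi(g)=\sum_{\gamma\in N_n(F)\backslash G(F)}(T\cdot\Xi_0)(\gamma g).\tag{3.1}$$
By Lemma 3.2, $|\Xi(g)|\,\|g\|^d|g|^c$ is integrable for large $c$.

By Poisson summation, $g\mapsto\Xi({}^tg^{-1})$ is a function of the same kind, attached to $\Pi^\vee$, $\mu^{-1}$ and the Fourier transform of $\Phi$. Its Hecke operator is built from $Q(z^{-1})$, which has the required roots. So $|\Xi(g)|\,\|g\|^d|g|^{-c}$ is integrable too. As $1\le|g|^c+|g|^{-c}$, the first assertion follows.

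It follows that $\int_{[G]}\Xi(g)\mathcal E'(g)|g|^zdg$ is entire in $z$. For large $\Re z$ it unfolds by (3.1) to $T^\vee(\Sigma_s|\cdot|^z)\,Z(z+\frac12,\mathcal E,\mathcal E',\Phi)$. Evaluate at $z=0$. ∎

By Theorem 3.1 and Proposition 3.3, $I_s(f)$ is continuous in $s$ and in $f$, and $I_s(f)\ll(1+|s|)^{-2}$.

### 3.4. The expansion

**Corollary 3.4.** *Let $\mathsf m_1,\mathsf m_2$ be as in Theorem 2.1 for the level of $f$. Let $\mathsf h$ be any multiplier, and put $\mathbf m=(\mathsf m_1,T^\vee\mathsf m_2\mathsf h)$. Then $k_{\mathbf m*f}$ is integrable, and*
$$I(\mathbf m*f)=\int(T^\vee\mathsf m_2\mathsf h)(\Sigma_s)\,I_s(f)\,ds .$$

*Proof.* The integral defining $\vartheta$ includes an integration over the centre $\mathbb A^\times$ of $G'$. So Theorems 2.1 and 3.1 give
$$\vartheta_{\mathsf m_1*f_1}=\mathcal E(f_1),\qquad\vartheta_{\mathsf m_2\mathsf h*f_2}=\int(\mathsf m_2\mathsf h)(\Sigma_s)\,\mathcal E_s(f_2)\,ds .$$
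Moving $T^\vee$ off the second kernel, we get $k_{\mathbf m*f}(g)=\int_{[G]}\Xi(h)K_{\mathsf m_2\mathsf h*f_2}(h,g)\,dh$, where $\Xi$ is attached to $\mathcal E(f_1)$ and $\Phi$. By (2.1) and Proposition 3.3, the integral over $h$ and $g$ converges absolutely. Integrate over $g$ first, and apply Proposition 3.3 for each $s$. ∎

## 4. The spectral expansion on unitary groups

Put
$$k_{f_V}(g)=\int_{[\mathrm U(V)]}K_{f_1}(h,g)K_{f_2}(h,g)\theta(h,\phi_1)\overline{\theta(g,\phi_2)}\,dh .$$
When this function is integrable on $[\mathrm U(V)]$, let $J_V(f_V)$ be its integral.

Define $J_V^{\mathrm{sp}}(f_V)$ in the same way, but with $K_{f_i}$ replaced by the kernel of $f_i$ on $L^2_i(V)$. Let $\mathrm{pr}$ be the projection onto $L^2_2(V)$. Then
$$J_V^{\mathrm{sp}}(f_V)=\sum_\varphi\Bigl\langle f_2\cdot\mathrm{pr}\bigl(\overline{\varphi\,\theta(\phi_2)}\bigr),\ \overline{(f_1\cdot\varphi)\,\theta(\phi_1)}\Bigr\rangle,\tag{4.1}$$
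where $\varphi$ runs over an orthonormal basis of $L^2_1(V)$ adapted to the $K$-types.

The constituents of $L_1^2(V)$ have a fixed infinitesimal character, so only finitely many occur at a given level. They are cuspidal, and $\theta$ has moderate growth. Hence $\sum_\varphi\|\varphi\,\theta(\phi_2)\|_2\,\|(f_1\cdot\varphi)\theta(\phi_1)\|_2\ll1$.

By (2.5) and the Cauchy–Schwarz inequality, we can therefore write
$$J_V^{\mathrm{sp}}(f_V)=\int J_{V,s}(f_V)\,ds ,$$
where the integrand is an $L^1$-function of $s$ that depends continuously on $f_V$. For $\mathbf m$ as in Corollary 3.4, chosen also for the level of $f_V$, Theorem 2.1 gives
$$J_V(\mathbf m*f_V)=\int(T^\vee\mathsf m_2\mathsf h)(\Sigma_s)\,J_{V,s}(f_V)\,ds.\tag{4.2}$$

## 5. Local comparison of orbital integrals

In this section $k$ is $F_\infty$ or a non-Archimedean completion of $F$. We write $E$ for $E\otimes_Fk$, and identify groups with their $k$-points.

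### 5.1. Matching

We recall the setting of [Liu, Xue1]. Put $S_n=\{x\in G:x\bar x=1\}$ and
$$\mathcal X=S_n\times k^n\times k_n,\qquad\mathcal X_V=\mathrm U(V)\times V .$$
The groups $G'$ and $\mathrm U(V)$ act by
$$(x,u,u^*)g=(g^{-1}xg,g^{-1}u,u^*g),\qquad(x,v)g=(g^{-1}xg,g^{-1}v).$$

A point is *regular* if its vectors are cyclic for $x$ over $E$. Regular points have closed orbits and trivial stabilizers. The invariants of a point are the characteristic polynomial of $x$ and the numbers $u^*x^iu$, respectively $(x^iv,v)$. Equality of invariants gives a bijection between the regular orbits in $\mathcal X$ and those in $\coprod_V\mathcal X_V$. This holds over $k$ and over $F$.

For $\varphi\in\mathcal S(G)$, put $\varphi^\flat(a)=\int_{G'}\varphi(ag)\eta(g)^{n-1}dg$. Write $x\in S_n$ as $a\bar a^{-1}$, and define
$$f^\natural(x,u,u^*)=\mu(a)^{1-n}\int_Gf_1^\flat(ba)f_2(b)\,(R(b^{-1})\Phi)^\dagger(u,u^*)\,db,$$
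$$f_V^\natural(x,v)=\int_{\mathrm U(V)}f_1(bx)f_2(b)\,(\omega(b^{-1})A)^\ddagger(v)\,db .$$
Each map $\natural$ is an isomorphism of Schwartz spaces followed by integration over the orbits of a free action. So it is continuous, open and surjective onto $\mathcal S(\mathcal X)$, respectively $\mathcal S(\mathcal X_V)$.

For regular $\xi=(x,u,u^*)$ and $\zeta=(x,v)$, put
$$O(\xi,f)=\Omega(\xi)\int_{G'}f^\natural(\xi g)\eta(g)\,dg,\qquad O(\zeta,f_V)=\int_{\mathrm U(V)}f_V^\natural(\zeta g)\,dg,$$
where
$$\Omega(\xi)=\mu\bigl(\delta^{-n(n-1)/2}\det(u^*x^i)_{0\le i<n}\bigr).$$
These integrals are continuous functions of the invariants. We say that $f$ and $(f_V)_V$ *match* if the integrals agree on corresponding orbits.

The element $\Delta(a,u^*)=\delta^{-n(n-1)/2}\det(a)^{1-n}\det(u^*x^i)$ is fixed by conjugation, so it lies in $k^\times$. The substitution $b\mapsto bg$ gives
$$O(\xi,f)=\eta(\Delta(a,u^*))\int_Gf_1^\flat(ba)f_2^\flat(b)\,(R(b^{-1})\Phi)^\dagger(u,u^*)\,db,\tag{5.1}$$
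$$O(\zeta,f_V)=\iint f_1(bxg)f_2(bg)\,\bigl((\omega(b^{-1})\otimes\bar\omega(g))A\bigr)^\ddagger(v)\,db\,dg.\tag{5.2}$$

At a split place we have $\mathcal X=\mathcal X_V$ and $\Omega(\xi)=\mu_w(x)^{n-1}$. We obtain two kinds of matching pairs there.

- **(S1)** If $\Omega f^\natural=f_V^\natural$, then $f$ and $f_V$ match.
- **(S2)** The function $f_1\otimes f_2\otimes\Phi$ matches $f_1^V\otimes f_2^V\otimes\Phi$, where $f_i^V(x)=\int f_i(xg,g)\,dg$. To see this, take $a=(x,1)$ in (5.1) and use (2.4).

### 5.2. Transfer and the fundamental lemma

Call a function, or a family, *transferable* if something matches it.

**Proposition 5.1.** *If $k$ is non-Archimedean, every $f$ and every family $(f_V)_V$ is transferable. If $k=F_\infty$, the transferable functions and the transferable families are dense. At almost every place, the unit matches the family consisting of the unit for the unramified space and $0$ for any other space.*

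*Proof.* The same statements hold on $\mathfrak{gl}_n\times k^n\times k_n$ and $\mathrm{Herm}(V)\times V$, with transfer factor $\eta(\det(u^*Y^i))$. They are due to Zhang [Zh1], Xue [Xue2] and Yun–Gordon [Yun] respectively; see also [BP2]. We recall the usual passage to groups.

For $\kappa\in E$ of norm one, the Cayley map $x=\kappa(Y+\delta)(Y-\delta)^{-1}$ is an equivariant chart on the set where $x-\kappa$ is invertible. It respects the correspondence of orbits, and
$$\det(u^*x^i)=\pm(2\kappa\delta)^{n(n-1)/2}\det(Y-\delta)^{1-n}\det(u^*Y^i).$$
So the two transfer factors differ by a smooth function of the characteristic polynomial. Multiplication by a smooth compactly supported function of that polynomial preserves matching. A partition of unity, and the fact that $\natural$ is open and surjective, now give the first two assertions.

For the third, both sides vanish unless the characteristic polynomial is integral. In that case, if the residue field is large, we can choose $\kappa$ so that $\det(x-\kappa)$ is a unit. Then $x$ is integral exactly when $Y$ is, and the transfer factors agree. ∎

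### 5.3. Exchanging the two factors

For the rest of this section, $k=F_\infty$. An integral over a closed orbit is taken along a measurable section of polynomial growth. Such a section exists because the least norm of a preimage is a locally bounded semialgebraic function on a closed set.

Let $f^\iota$ and $f_V^\iota$ be obtained by exchanging $f_1$ and $f_2$. Put $\epsilon_0=\eta(-1)^{n(n-1)/2}$.

**Lemma 5.2.** *If $f$ matches $(f_V)_V$, then $\epsilon_0f^\iota$ matches $(f_V^\iota)_V$.*

*Proof.* By continuity, it suffices to treat elements $x$ with distinct eigenvalues.

*Reduction to rank one.* Let $D=E[x]$, with the involution $\bar x=x^{-1}$, and let $D_0$ be the fixed algebra. Characters are pulled back to $D$ and $D_0$ by norms and traces. Identify $k_n$ and $k^n$ with $D_0$, so that their pairing is the trace form and $E_n=D$.

The pairs $(V,x)$ with the same characteristic polynomial are the spaces $V_\varepsilon=D$ with Hermitian form $\operatorname{Tr}_{D/E}(\varepsilon v\bar v')$, where $\varepsilon$ runs over $D_0^\times$ modulo norms. The regular orbits over $x$, and also those over $x^{-1}$, are indexed on both sides by
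$$t=uu^*=\varepsilon v\bar v\in D_0^\times .$$
For $\Phi\in\mathcal S(D)$ and a family $A=(A_\varepsilon)$, put
$$o(\Phi,t)=\int_{D_0^\times}\Phi^\dagger(t/z,z)\eta(z)\,d^\times z,\qquad o(A,t)=\int_{z\bar z=1}A_\varepsilon^\ddagger(zv)\,dz .$$

Choose $a\in D^\times$ with $x=a/\bar a$. The function $f_1^\flat(ba)f_2^\flat(b)$ in (5.1) is right $D_0^\times$-invariant. It decreases rapidly on $G/D_0^\times$, which is a closed orbit in $S_n\times S_n$. Integrate $\eta(\Delta(a,1))R(b^{-1})\Phi$ against it over $G/D_0^\times$, and call the result $\Phi_x\in\mathcal S(D)$. In the same way, (5.2) produces a family $A_x$. We get
$$O(\xi,f)=o(\Phi_x,t),\qquad O(\zeta,f_V)=o(A_x,t).$$

Now compute the integrals of $f^\iota$ and $f_V^\iota$ at $(x^{-1},t)$. In (5.1), use $a^{-1}$ in place of $a$ and substitute $b\mapsto ba$. In (5.2), substitute $b\mapsto bx$. Since
$$\Delta(a^{-1},u^*)=(-1)^{n(n-1)/2}\det(a\bar a)^{n-1}\Delta(a,u^*),$$
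the results are $\epsilon_0\,o(R(a^{-1})\Phi_x,t)$ and $o(\omega(x^{-1})A_x,t)$.

It therefore suffices to show that the relation $o(\Phi,\cdot)=o(A,\cdot)$ is preserved by
$$(\Phi,A)\mapsto(R(a)\Phi,\ \omega(a/\bar a)A),\qquad a\in D^\times.\tag{5.3}$$

*Rank one.* Both functions $o$ are integrable on $D_0$, and we compare their Fourier transforms. Let $c\in D_0$ be such that $\alpha=c+\delta$ is invertible. Put $\lambda(\Phi)=\int_{D_0^\times}R(z)\Phi(1)\,d^\times z$. Fourier inversion gives
$$\int_{D_0}o(\Phi,t)\psi(\tfrac12ct)\,dt=C\int_{D_0^\times}\Phi(z\alpha)\eta(z)|z|_{D_0}\,d^\times z=C\mu(\alpha)^{-1}|\alpha|^{-1/2}\lambda(R(\alpha)\Phi).$$

For $g=\alpha/\bar\alpha$ we have $g-1=2\delta/\bar\alpha$ and $g-\bar g=4c\delta/\alpha\bar\alpha$. Hence, if $v=(g-1)v'$, then $\operatorname{Tr}q(gv',v')=-\operatorname{Tr}_{D_0/k}(c\,\varepsilon v\bar v)$. So (2.3) gives
$$\int_{D_0}o(A,t)\psi(\tfrac12ct)\,dt=\mu(\alpha)^{-1}|\alpha|^{-1/2}\sum_\varepsilon C_\varepsilon\operatorname{tr}(\omega(\alpha/\bar\alpha)A_\varepsilon).$$
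The constants $C$ and $C_\varepsilon$ do not depend on $c$, $\Phi$ or $A$.

Thus $o(\Phi,\cdot)=o(A,\cdot)$ if and only if
$$C\lambda(R(\alpha)\Phi)=\sum_\varepsilon C_\varepsilon\operatorname{tr}(\omega(\alpha/\bar\alpha)A_\varepsilon)$$
for these $\alpha$. Both sides are continuous and $D_0^\times$-invariant in $\alpha$, so the identity then holds for all $\alpha\in D^\times$. In this form the condition is preserved by (5.3). ∎

### 5.4. Multipliers preserve matching

Fix $t\in k^\times$ and a pair $(u,u^*)$ with $u^*u=t$. Its stabilizer is $G'_{n-1}\simeq\mathrm{GL}_{n-1}$. In each $V$ that represents $t$, fix $v$ with $(v,v)=t$. For $\varphi\in\mathcal S(G)$, put $\tilde\varphi(a\bar a^{-1})=\mu(a)^{1-n}\varphi^\flat(a)$.

**Theorem 5.3** ([BPLZZ, Proposition 4.8]). *Suppose that $\varphi\in\mathcal S(G)$ and $\varphi_V\in\mathcal S(\mathrm U(V))$ satisfy*
$$\Omega(x,u,u^*)\int_{G'_{n-1}}\tilde\varphi(g^{-1}xg)\eta(g)\,dg=\int_{\mathrm U(v^\perp)}\varphi_V(g^{-1}yg)\,dg\tag{5.4}$$
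*for all corresponding regular points $(x,u,u^*)$ and $(y,v)$. Then $\mathsf m*\varphi$ and $\mathsf m^V*\varphi_V$ satisfy (5.4), for every Archimedean multiplier $\mathsf m$.*

After scaling the forms by $t^{-1}$, condition (5.4) is Jacquet–Rallis matching for $\mathrm U(n-1)\times\mathrm U(n)$, with the first variable integrated out as in [Zh1, §2]. A change of normalization only rescales the $\varphi_V$. For $n=1$ the statement is immediate.

**Proposition 5.4.** *Matching is preserved by every pair of Archimedean multipliers.*

*Proof.* By Lemma 5.2, it suffices to treat a multiplier $\mathsf m$ acting on $f_1$. By continuity, it suffices to treat the orbits with $u^*u=t\in k^\times$. Put
$$\varphi(a)=\int_{G'_{n-1}\backslash G'}\int_Gf_1(bg^{-1}ag)f_2(b)\,(R(b^{-1})\Phi)^\dagger(g^{-1}u,u^*g)\,\eta(g)\,db\,dg,$$
$$\varphi_V(y)=\int_{\mathrm U(v^\perp)\backslash\mathrm U(V)}f_V^\natural(g^{-1}yg,g^{-1}v)\,dg .$$
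The two quotients are closed orbits. So these integrals, taken along sections, converge in the Schwartz spaces.

For these functions, the two sides of (5.4) are the orbital integrals of $f$ and of $f_V$. Moreover, $\mathsf m$ is continuous and commutes with translations. Applying it to $f_1$ therefore replaces $\varphi$ and $\varphi_V$ by $\mathsf m*\varphi$ and $\mathsf m^V*\varphi_V$. Theorem 5.3 concludes the proof. ∎

## 6. Global comparison for regular test functions

Fix two split finite places $\mathfrak p_+,\mathfrak p_-\in\mathtt S$. At a split place, let $\mathcal X^+$ and $\mathcal X^-$ be the open sets on which $u^*$, respectively $u$, is cyclic for $x$.

Call a factorizable test function, on either side, *regular* if its image under $\natural$ is supported in $\mathcal X^+$ at $\mathfrak p_+$ and in $\mathcal X^-$ at $\mathfrak p_-$. Global families $(f_V)_V$ are products of local families, and global matching means matching at every place.

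### 6.1. The geometric sides

**Proposition 6.1.** *Let $f$ and $(f_V)_V$ be regular and matching. For every pair of multipliers $\mathbf m$,*
$$I(\mathbf m*f)=\sum_VJ_V(\mathbf m*f_V).$$

*Proof.* By Proposition 5.4 and (S2), the pair $(\mathbf m*f,(\mathbf m*f_V)_V)$ is a finite sum of regular matching pairs. We treat one of them, and call it $(f,(f_V)_V)$ again.

Unfold $K_{f_2}$ and $\vartheta_{f_1}$, put $h=gb^{-1}$, and apply (2.2). This gives
$$k_f(g)=\eta(g)^n\sum_{\xi\in\mathcal X(F)}f^\natural(\xi g),\qquad k_{f_V}(g)=\sum_{\zeta\in\mathcal X_V(F)}f_V^\natural(\zeta g).$$
Cyclicity of a rational vector can be tested at one place. So only regular points contribute.

For such a point $\xi$, the matrix $M(\xi)=(u,xu,\dots,x^{n-1}u)$ lies in $G(F)$, and $M(\xi g)=g^{-1}M(\xi)$. The entries of $M(\xi g)^{-1}$ are polynomials in $\xi g$ divided by the invariant $\det(u^*x^{i+j}u)\in E^\times$. By the product formula, this invariant and its inverse have the same height. Hence $\|g\|\ll\|\xi g\|^{d}$ for some $d$, uniformly in $\xi$. The same argument applies to $\zeta$, with the matrix $(v,xv,\dots,x^{n-1}v)$ and its Gram determinant.

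By [BP1, Proposition A.1.1], the norms on $[G']$ and $[\mathrm U(V)]$ are equivalent to those induced from $[G]$, and $\sum_\xi\|\xi g\|^{-B}$ has moderate growth for some $B$. So both series, taken in absolute value, decrease rapidly in $g$.

We may therefore integrate termwise. Since $\Omega$ is trivial on rational points, each side becomes a sum, over regular rational orbits, of products of local orbital integrals. These agree term by term. By the fundamental lemma, the orbits belonging to spaces without a self-dual lattice outside $\mathtt S$ contribute $0$. ∎

### 6.2. The relative characters

**Theorem 6.2.** *If $f$ and $(f_V)_V$ are regular and matching, then $I_s(f)=\sum_VJ_{V,s}(f_V)$ for almost all $s$.*

*Proof.* We separate the values of $s$ by Hecke operators, as in [BPC, BLX3]. By Corollary 3.4, (4.2) and Proposition 6.1, the integrable function
$$(T^\vee\mathsf m_2)(\Sigma_s)\Bigl(I_s(f)-\sum_VJ_{V,s}(f_V)\Bigr)$$
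is orthogonal to $s\mapsto\mathsf h(\Sigma_s)$ for all Hecke operators $\mathsf h$ at split places outside $\mathtt S$.

The functions $\mathsf h(\Sigma_s)$ form a unital algebra of bounded continuous functions. It is stable under conjugation, because $\Sigma_s$ is unitary. It separates points, because the $\Sigma_s$ are pairwise non-isomorphic [JS] and are determined by almost all their split components [Ram]. Such an algebra generates the Borel $\sigma$-algebra, so the displayed function vanishes almost everywhere.

Finally, $(T^\vee\mathsf m_2)(\Sigma_s)$ is analytic in $s$ and not identically zero. ∎

# Part II. Non-vanishing

## 7. Regular support at an unramified split place

Let $k$ be the completion of $F$ at a split finite place where $\psi$ and $\mu$ are unramified and $2\delta$ is a unit. Thus $\mathcal X=\mathrm{GL}_n(k)\times k^n\times k_n$.

Let $\mathcal I$ be the standard Iwahori subgroup, and put $t=\operatorname{diag}(1,\varpi,\dots,\varpi^{n-1})$. For $j\geq0$, let $\mathbf e_j$ be the characteristic function of $\mathcal It^j\mathcal I$, normalized to have mass one. Lengths add, so $\mathbf e_j=\mathbf e_1^j$. The element $\mathbf e_1$ is invertible in the Iwahori–Hecke algebra. Let $\mathbf 1$ be the characteristic function of $\mathcal O^n\times\mathcal O_n$.

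**Lemma 7.1.** *Let $\ell$ be a $\mathrm{GL}_n(k)$-invariant linear form on $\mathcal S(\mathcal X)$. Assume that:*

- *(a) $\ell(\mathbf e_0\otimes\mathbf 1)\neq0$;*
- *(b) the form $\mathbf e\mapsto\ell(\mathbf e\otimes\mathbf 1)$ vanishes on an ideal of finite codimension of the Iwahori–Hecke algebra;*
- *(c) $\ell$ is an eigenvector of the operators $A^\ddagger\mapsto(\omega(z)A)^\ddagger$, for scalars $z\in k^\times$, acting on the vector variables.*

*Then $\ell$ is non-zero on $\mathcal S(\mathcal X^+)$ and on $\mathcal S(\mathcal X^-)$.*

*Proof.* Modulo the ideal in (b), the minimal polynomial of $\mathbf e_1$ has a non-zero constant term. So $\mathbf e_0$ is congruent to a linear combination of the $\mathbf e_j$ with $j\geq1$. By (a), $\ell(\mathbf e_j\otimes\mathbf 1)\ne0$ for some $j\geq1$.

If $x\in\mathcal It^j\mathcal I$, then $x^l\in\mathcal It^{jl}\mathcal I$ for all $l\geq1$. So the eigenvalues of $x$ have valuations $0,j,\dots,(n-1)j$. Thus $\ell$ is non-zero on the open set where $x$ has $n$ distinct eigenvalues in $k$. We restrict $\ell$ to this set.

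Undo the partial Fourier transform $\ddagger$. Then $\ell$ becomes a distribution in the variables $(x,y_1,y_2)$, where $y_1,y_2\in k_n$ and $y_1-y_2=2\delta_wu^*$. Under the action $(g^{-1}xg,y_1g,y_2g)$, it transforms by a non-zero power of $|\det g|$. By (c), its support is stable under scaling $y_1$ alone.

Suppose that $\ell$ vanishes on $\mathcal S(\mathcal X^+)$, and let $(x,y_1,y_2)$ lie in its support. Then $zy_1-y_2$ is not cyclic for any $z\in k^\times$. So $y_1$ and $y_2$ have a common zero coordinate in an eigenbasis of $x$. The stabilizer of this point is therefore a torus on which $|\det|$ is non-trivial.

Hence no orbit in the support carries a non-zero distribution with the required equivariance. By the Gelfand–Kazhdan criterion [BZ, Theorem 6.9], the restriction of $\ell$ is zero, a contradiction.

For $\mathcal X^-$, argue in the same way with the model of $\omega$ on column vectors. ∎

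## 8. Fourier–Jacobi periods in positive corank

**Proposition 8.1.** *Let $\pi$ and $\sigma$ be cuspidal representations of $\mathrm U(V)$ and $\mathrm U(W)$. The following are equivalent.*

1. *$\mathcal P$ is non-zero on $\pi\otimes\sigma\otimes\nu$.*
2. *For some $\varphi\in\pi$ and $\Psi\in\omega$, the function $\overline{\varphi\,\theta(\Psi)}$ is not orthogonal to the pseudo-Eisenstein series induced from $\tau\boxtimes\sigma$ and $\tau^*\boxtimes\sigma$.*

*Proof.* For $r=0$ these series are the forms in $\sigma$, and there is nothing to prove. Let $r>0$, and let $P=(G_r\times\mathrm U(W))N$ be the stabilizer of $X$.

*The mixed model.* Realize $\omega$ on Schwartz functions on $X^*(\mathbb A)$ with values in the space of $\nu$ [Kud]. For $a\in G_r(\mathbb A)$,
$$\omega(a)\Psi(x^*)=\mu(a)|a|^{1/2}\Psi(a^*x^*).$$
The group $N$ acts trivially on $\Psi(0)$. Let $x_r^*$ be the last basis vector of $X^*$; its stabilizer in $G_r$ is $P_r$. The group $N\rtimes\mathrm U(W)$ acts on $\Psi(x_r^*)$ through $\nu$. The remaining factor $N_r$ of $\mathcal H_W$ acts in $\nu$ by a generic character $\psi_r$.

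*Unfolding.* By unfolding the pseudo-Eisenstein series, we see that (2) fails exactly when all the integrals
$$\int_{[G_r]}\int_{[\mathrm U(W)]}(\varphi\,\theta(\Psi))_P(ah)\,\xi(a)\,\alpha(|a|)\,\varphi'(h)\,dh\,da\tag{8.1}$$
vanish. Here $\xi$ lies in $\tau$ or $\tau^*$, $\varphi'\in\sigma$, and $\alpha\in C_c^\infty(\mathbb R_{>0})$. By continuity we may take $\Psi$ to be a pure tensor, so that $\Psi(a^*x_r^*)=\Phi(e_ra)\phi$ with $\Phi$ a Schwartz function and $\phi\in\nu$.

The term $x^*=0$ of the theta series contributes nothing to the constant term, because $\varphi$ is cuspidal. The other terms are indexed by $P_r(F)\backslash G_r(F)$. Unfold this sum, and then the Fourier expansion of the cusp form $\xi$. After absorbing $|a|^{1/2}$ into $\alpha$, the integral (8.1) becomes the case $j=r$ of
$$\int_{N_j(\mathbb A)\backslash G_j(\mathbb A)}b(a)\,\mathcal W(a)\,\alpha(|a|)\,\Phi(e_ja)\,da,\qquad b(a)=\mu(a)\,\mathcal P(\pi(a)\varphi,\varphi',\phi).\tag{8.2}$$
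Here $\mathcal W$ is the $\psi_r$-Whittaker function of $\xi$. Since $\varphi$ is bounded and $\varphi'$ decreases rapidly, Lemma 3.2 justifies the unfolding. This proves that (2) implies (1).

*The converse.* We use the descending induction of Jacquet and Shalika. Suppose that (8.2) vanishes for a given $j\geq1$ and all $\mathcal W$, $\alpha$, $\Phi$.

The map $g\mapsto e_jg$ is injective on $P_j(\mathbb A)\backslash G_j(\mathbb A)$, and Schwartz functions determine finite measures. So the inner integral
$$\int_{N_{j-1}(\mathbb A)\backslash G_{j-1}(\mathbb A)}b(ag)\,\mathcal W(ag)\,\alpha(|ag|)\,|a|^{-1}da$$
vanishes for almost all $g\in G_j(\mathbb A)$. It is continuous in $g$ by Lemma 3.2, so it vanishes at $g=1$.

Convolving $\mathcal W$ with a Schwartz function on the unipotent radical of $P_j$ multiplies $\mathcal W(a)$ by an arbitrary Schwartz function of $e_{j-1}a$. Hence (8.2) vanishes for $j-1$.

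If (2) fails, we can descend from $j=r$. The last step gives $b(1)\mathcal W(1)\alpha(1)=0$ for all $\mathcal W$ and $\alpha$. So $\mathcal P(\varphi,\varphi',\phi)=0$. ∎

## 9. Proof of the main theorem

We apply Lemma 7.1 to $I_s$ and to $J_V^{\mathrm{sp}}$. Fix the test function away from a split finite place. The resulting local linear form is invariant under the left action of $G$, respectively $\mathrm U(V)$. It is also invariant under the right action of $G'\times G'$, respectively $\mathrm U(V)$. The map $\natural$ takes coinvariants for part of this action, and the remaining part is the action on $\mathcal X$. So the form factors through $\natural$ and defines an invariant form $\ell$ on $\mathcal S(\mathcal X)$.

Let $\mathbf e$ lie in the Iwahori–Hecke algebra, and let $A^0=\Phi^0$ be the unramified vector. Then
$$(\mathbf e\otimes\mathbf e_0\otimes A^0)^\natural=\mathbf e\otimes\mathbf 1,\qquad\bigl((\mathbf e\otimes\mathbf e_0)\otimes(\mathbf e_0\otimes\mathbf e_0)\otimes\Phi^0\bigr)^\natural=\mu_w^{1-n}\mathbf e\otimes\mathbf 1 .$$
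The unramified twist does not affect conditions (a) and (b).

We also use the factorization
$$L(\tfrac12,\Pi\times\Sigma_s\otimes\mu)=L(\tfrac12,\Pi\times\Sigma\otimes\mu)\,L(\tfrac12+s,\Pi\times\tau\otimes\mu)\,L(\tfrac12-s,\Pi\times\tau^*\otimes\mu).\tag{9.1}$$
The last two factors are holomorphic on $i\mathbb R$ and not identically zero. They are absent if $r=0$.

### 9.1. Proof of (1) ⇒ (2)

By (9.1) and §3.2, there are $s$ and a factorizable $f$ with $I_s(f)\neq0$. Choose split places $\mathfrak p_\pm$ at which $f$ is the unit and all data are unramified. Then choose $\mathtt S$ containing them, such that $f$ is the unit outside $\mathtt S$.

At $\mathfrak p_\pm=w\bar w$, the data at $\bar w$ are the complex conjugates of those at $w$. By Schur's lemma, the local components of $\beta$ and $\beta_s$ are the invariant inner products. So $I_s$ has a local factor there which, in the notation of (S2), is
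$$\sum_{\mathcal W,\mathcal W'}Z_w(f_1^V\cdot\mathcal W,\ f_2^V\cdot\mathcal W',\ \phi_1)\,\overline{Z_w(\mathcal W,\mathcal W',\phi_2)}.$$
Here $\Phi=\phi_1\otimes\bar\phi_2$, the form $Z_w$ is the normalized local zeta integral at $\frac12$, and the sum runs over orthonormal bases of the two Whittaker models.

We check the hypotheses of Lemma 7.1.

- For $f_1^V=f_2^V=\mathbf e_0$ and $\Phi=\Phi^0$, the sum is $\sum|Z_w|^2$ over bases of the Iwahori-fixed vectors. It contains the non-zero spherical term, which gives (a).
- The Iwahori-fixed vectors form a finite-dimensional space, which gives (b).
- The representations $\Pi_w$ and $\Sigma_{s,w}$ have central characters, which gives (c).

We may thus assume that $f$ is regular. By Proposition 5.1 and the continuity of $I_s$, we may also assume that $f$ matches a family $(f_V)_V$. Using (S1) at $\mathfrak p_\pm$, we take this family to be regular.

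Since $I_s(f)$ is continuous in $s$, Theorem 6.2 shows that $J_{V,s}(f_V)$ is not almost everywhere zero for some $V$. By (4.1), $\mathrm{pr}(\overline{\varphi\,\theta(\Psi)})\neq0$ for some $\Psi$ and some $\varphi$ in a constituent $\pi$ of $L^2_1(V)$. In particular $L_2^2(V)\neq0$, so that $V=X\oplus W\oplus X^*$. Proposition 8.1 now gives a cuspidal $\sigma$, with weak base change $\Sigma$, such that $\mathcal P$ is non-zero on $\pi\otimes\sigma\otimes\nu$.

### 9.2. Proof of (2) ⇒ (1)

Let $V,W,\pi,\sigma$ be as in (2), and choose factorizable $\varphi$ and $\Psi$ as in Proposition 8.1. Choose $\mathfrak p_\pm$ and $\mathtt S$ such that, outside $\mathtt S\setminus\{\mathfrak p_\pm\}$, all data are unramified and the base change relations hold at the split places.

Let $g_1$ and $g_2$ be Schwartz functions on $\mathrm U(V)(\mathbb A)$ which are the unit outside $\mathtt S$, equal $\mathbf e_0$ at $\mathfrak p_\pm$, and approximate the Dirac measure at the other places. Put $g_i^*(x)=\overline{g_i(x^{-1})}$ and
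$$f_V=(g_1*g_1^*)\otimes(g_2*g_2^*)\otimes\Psi\otimes\bar\Psi .$$
If the approximation is close enough, (4.1) gives
$$J_V^{\mathrm{sp}}(f_V)=\sum_{\varphi_1}\bigl\|g_2^*\cdot\mathrm{pr}\bigl(\overline{(g_1\cdot\varphi_1)\,\theta(\Psi)}\bigr)\bigr\|_2^2>0 .$$

We apply Lemma 7.1 first at $\mathfrak p_+$, and then, for the new test function, at $\mathfrak p_-$.

- Condition (a) holds each time, because the current value of $J_V^{\mathrm{sp}}$ is non-zero.
- Condition (b) holds because $L^2_1(V)$ has finitely many constituents of each level.
- Condition (c) holds because $L^2_1(V)$ and $L_2^2(V)$ each have a single central character. Indeed, a character of $[\mathrm U(1)]$ is determined by almost all its split components.

We obtain a regular $f_V$ with $J_V^{\mathrm{sp}}(f_V)\neq0$. Complete it to a family by taking $0$ for the other local spaces. By Proposition 5.1 and continuity, we can perturb the family at $\infty$ so that it becomes transferable, while keeping
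$$\sum_{V'}J_{V'}^{\mathrm{sp}}(f_{V'})\neq0 .$$
By (S1), it then matches a regular $f$.

By Theorem 6.2, $I_s(f)\neq0$ for some $s$. Hence $L(\frac12,\Pi\times\Sigma_s\otimes\mu)\neq0$, and (9.1) gives $L(\frac12,\Pi\times\Sigma\otimes\mu)\neq0$. This completes the proof of Theorem 1.1. ∎
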